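\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cQ}{\vec{\mathcal{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\avL}{\langle\partial_\epsilon L\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Mass-independent universal relations with corrections in de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study how corrections to the action move the extremal limits of de Sitter black holes. The Goon--Penco relation is known to hold at the cold and Nariai limits. However, both of its sides depend on the definition of mass, and it keeps the charges fixed, which is generally impossible at the ultracold limit. We derive relations for all three limits that require no definition of mass. They are exact in the coupling for any regular family of solutions of a covariant gravity--Maxwell theory, in any dimension. In four dimensions, for arbitrary polynomial corrections even in the field strength, we construct the static black holes and the rotating dyonic Nariai and ultracold geometries to all orders in the coupling. We then obtain the first-order shifts of dyonic Kerr--Newman--de Sitter black holes in closed form for the general four-derivative action, and determine exactly which couplings make them nonnegative. The flat-space weak gravity inequality is not sufficient even without rotation: its coefficient $1/2$ must be replaced by a sharp constant slightly above $3/4$.
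\end{abstract}

\section{Introduction}

Black holes obey the laws of thermodynamics. Their temperature is set by the surface gravity, and their entropy in general relativity is a quarter of the horizon area \cite{Bekenstein,BCH,Hawking}. When the action contains higher derivatives, the first law continues to hold with the Wald entropy in place of the area \cite{IW}.

In de Sitter (dS) spacetime, a black hole is surrounded by a cosmological horizon with its own temperature and entropy \cite{GH}. There are then three extremal limits \cite{Romans,BoothMann}. The black hole horizon meets the inner horizon in the cold limit and the cosmological horizon in the Nariai limit. All three meet in the ultracold limit, which bounds the charge and angular momentum that a black hole can carry. The region between the horizons has no spatial infinity at which a mass could be measured.

The Weak Gravity Conjecture (WGC) requires a state whose charge-to-mass ratio is at least that of a large extremal black hole \cite{WGC}. In flat spacetime, black holes provide such states if higher-derivative terms lower the extremal mass \cite{KMP}. This happens precisely when those terms raise the entropy near extremality \cite{CLR1,HNS,CLR2}.

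Goon and Penco traced this coincidence to a general thermodynamic identity \cite{GP}; see also \cite{CJLM}. Ko and Gwak verified the identity at the Nariai limit of Schwarzschild--dS (SdS), Reissner--Nordstr\"om--dS (RNdS), Kerr--dS (KdS), and Kerr--Newman--dS (KNdS) black holes under a rescaling of the cosmological constant, and suggested that the WGC carries over to dS spacetime \cite{KG1}. Their analysis has been extended to higher dimensions and to the cosmological horizon \cite{KG2,ZM}. Corrected static dS black holes are known at first order in four-derivative couplings \cite{WMP} and in nonlinear electrodynamics \cite{ANY}. Corrected rotating near-horizon geometries have been found in particular theories \cite{CP,CD,HKRS}.

In this work, we go beyond \cite{KG1,KG2,ZM} in three ways. First, we derive relations for the cold, Nariai, and ultracold limits that hold for general corrections and are independent of the definition of mass. The Nariai relation determines the term that follows the one computed in \cite{KG1,ZM}, and the ultracold relation determines the shift of the maximal charges. Second, we prove that the rotating dyonic Nariai and ultracold geometries survive arbitrary polynomial corrections, even in the field strength, to all orders. Third, we evaluate the shifts for the general four-derivative action on dyonic KNdS black holes and find necessary and sufficient conditions for their positivity. For rotating black holes away from the near-horizon limit, we assume that the corrected solutions exist and depend regularly on the coupling, as is usual in this subject \cite{GP,RS}.

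The paper is organized as follows. Section 2 reviews the Goon--Penco relation and the KNdS solution. Section 3 derives the three relations. Sections 4 and 5 construct the corrected solutions and evaluate the relations for RNdS and KNdS black holes, including SdS and KdS as the neutral cases. Section 6 is a summary. We set $G=c=\hbar=1$.

\section{Universal Relation and Extremal Limits}

\subsection{Goon and Penco Relation}

Let $\epsilon$ be a parameter of the action, and let $\cQ$ collect the charges and angular momenta. The subscripts $b$ and $c$ refer to the black hole and cosmological horizons, and $E$, $N$, and $U$ refer to the cold, Nariai, and ultracold limits. At the Nariai limit, the Goon--Penco relation reads \cite{GP,KG1,ZM}
\begin{align}
\left(\frac{\partial M_N}{\partial\epsilon}\right)_{\cQ}
=-\lim_{M\to M_N}T_b\left(\frac{\partial S_b}{\partial\epsilon}\right)_{M,\cQ}
=\lim_{M\to M_N}T_c\left(\frac{\partial S_c}{\partial\epsilon}\right)_{M,\cQ}.
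\label{GP}
\end{align}
The first equality also holds at the cold limit.

This relation has two limitations in dS spacetime. Replacing $M$ by $M+\epsilon\,\mathcal{U}(\cQ)$ adds an arbitrary function $\mathcal{U}$ to every member of \eqref{GP}. The new mass still satisfies the first law at both horizons, with the same shift of the potentials at each. That shift is a change of gauge and of rotating frame, so no measurement between the horizons fixes the sign of \eqref{GP}. Furthermore, the ultracold limit is a condition on $\cQ$ itself. For example, under $\Lambda\to(1+\epsilon)\Lambda$, RNdS black holes exist only for $4(1+\epsilon)\Lambda Q^2\le1$. This limit cannot be followed at fixed $Q$.

\subsection{KNdS Black Hole}

With $\Lambda=3/l^2$, the dyonic KNdS metric is
\begin{align}
\begin{split}
ds^2&=-\frac{\Delta}{|z|^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2
+|z|^2\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)
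+\frac{\Delta_\theta\sin^2\theta}{|z|^2}\Big(a\,dt-\frac{\varrho^2}{\Xi}d\phi\Big)^2,\\
\Delta&=\varrho^2\Big(1-\frac{r^2}{l^2}\Big)-2mr+q^2,\qquad
\Delta_\theta=1+\frac{a^2}{l^2}\cos^2\theta,\qquad \Xi=1+\frac{a^2}{l^2},
\end{split}
\end{align}
where $z=r-ia\cos\theta$ and $\varrho^2=r^2+a^2$. We write the electric and magnetic parameters as $q_e+iq_m=qe^{i\chi}$. The radial fields in the principal frame and the Weyl scalar are
\begin{align}
E+iB=\frac{qe^{i\chi}}{z^2},\qquad \Psi_2=\frac{q^2-m\bar z}{z^3\bar z}.
\label{scalars}
\end{align}
The horizons lie at the roots $r_-\le r_b\le r_c$ of $\Delta$. For $i=b,c$, the thermodynamic variables are \cite{CCK,Sekiwa}
\begin{align}
\begin{split}
&S_i=\frac{\pi\varrho_i^2}{\Xi},\qquad T_i=\frac{|\Delta'(r_i)|}{4\pi\varrho_i^2},\qquad M=\frac{m}{\Xi^2},\\
&\cQ=(Q,P,J)=\Big(\frac{q_e}{\Xi},\frac{q_m}{\Xi},aM\Big),\qquad
\vec\mu_i=\frac{(q_er_i,\ q_mr_i,\ a\Xi)}{\varrho_i^2},
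\end{split}
\label{thermo}
\end{align}
where $\vec\mu_i$ are the potentials conjugate to $\cQ$. Only their difference will be needed. With $s=S_i/\pi$ and $\hat Q^2=Q^2+P^2$, the Smarr formula is
\begin{align}
M^2=\Big(\frac1s-\frac1{l^2}\Big)J^2+\frac s4\Big(\frac{\hat Q^2}{s}+1-\frac{s}{l^2}\Big)^2.
\label{Smarr}
\end{align}
A double root $r$ of $\Delta$ satisfies
\begin{align}
(l^2-a^2-3r^2)\,r^2=l^2(a^2+q^2),\qquad k\equiv-\frac{\Delta''(r)}2=\frac{6r^2+a^2-l^2}{l^2}.
\label{double}
\end{align}
It is a cold horizon for $k<0$ and a Nariai horizon for $k>0$. The ultracold limit is $k=0$, where
\begin{align}
l^2=6r^2+a^2,\qquad m=\frac{4r^3}{l^2},\qquad q^2=\frac{3r^4-6a^2r^2-a^4}{l^2},\qquad \frac{a^2}{r^2}\le2\sqrt3-3.
\label{UC}
\end{align}

\section{Universal Relation on Two Horizons}

\subsection{First Law between the Horizons}

We begin with the first law for a varying coupling. It is known between two horizons for a varying $\Lambda$ \cite{UTS,Dolan} and in anti-de Sitter spacetime for general couplings \cite{XTL}. We derive the form we need with the method of Iyer and Wald \cite{IW}, treating the gauge field as in \cite{Prabhu,OP}.

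Consider a Lagrangian form $\mathbf{L}=L\,\mathrm{vol}$ in $D\ge4$ dimensions. It is built covariantly from the metric, the curvature, $F=dA$, and their covariant derivatives, and it depends smoothly on $\epsilon$. The solutions have a stationary Killing vector $\xi$ and an axial Killing vector $\varphi$; several axial vectors only add an index. We take a compact, simply connected, $\varphi$-invariant slice $\Sigma$ bounded by the bifurcation surfaces $\cH_b$ and $\cH_c$. The vector $\xi_i=\xi+\Omega_i\varphi$ vanishes on $\cH_i$. Nearby solutions are identified so that $\Sigma$ and $\varphi$ are fixed. The variation need not be invariant under $\xi$.

On shell,
\begin{align}
\delta\mathbf{L}=d\mathbf{\Theta}+\partial_\epsilon\mathbf{L}\,\delta\epsilon,\qquad
\mathbf{\Theta}=\mathbf{\Theta}_0(\delta g,\delta F)-\delta A\wedge\mathbf{G},
\label{dL}
\end{align}
where $\partial_\epsilon$ acts at fixed fields. The Maxwell equation is $d\mathbf{G}=0$, and $Q=\int_{\cH_i}\mathbf{G}$. We combine $\xi$ with a gauge transformation so that it changes $A$ by $\xi\cdot F+d\lambda$. We choose $d\lambda=-\xi\cdot F$ on the given solution and $\delta\lambda=\xi\cdot\delta A$. The Noether current is exact,
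\begin{align}
\mathbf{\Theta}(\delta_\xi)-\xi\cdot\mathbf{L}=d(\mathbf{N}_\xi-\lambda\mathbf{G}).
\end{align}
We vary this equation and use \eqref{dL}. The symplectic current drops out because $\delta_\xi$ annihilates the solution, and we obtain
\begin{align}
d\mathbf{k}_\xi=-\xi\cdot\partial_\epsilon\mathbf{L}\,\delta\epsilon,\qquad
\mathbf{k}_\xi=\delta(\mathbf{N}_\xi-\lambda\mathbf{G})-\xi\cdot\mathbf{\Theta}.
\label{dk}
\end{align}

On $\cH_i$, we write $\xi=\xi_i-\Omega_i\varphi$. Since $\varphi$ is tangent to $\cH_i$, we have $\int_{\cH_i}\mathbf{k}_\varphi=-\delta J$, where $J=-\int_{\cH_i}(\mathbf{N}_\varphi-\lambda_\varphi\mathbf{G})$ has the same value on both horizons. For $\xi_i$, the function $\lambda$ is a constant $-\Phi_i$ on $\cH_i$. Iyer and Wald showed that, for a Killing vector vanishing on a bifurcation surface and for any variation, $\delta\int\mathbf{N}_{\xi_i}=\pm T_i\delta S_i$, where $S_i$ is the Wald entropy \cite{IW}. This includes the explicit dependence on $\epsilon$, which enters on $\cH_i$ only through the coefficient of $\nabla\xi_i$, namely the entropy density. Therefore,
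\begin{align}
\int_{\cH_b}\mathbf{k}_\xi=T_b\delta S_b+\vec\mu_b\cdot\delta\cQ,\qquad
\int_{\cH_c}\mathbf{k}_\xi=-T_c\delta S_c+\vec\mu_c\cdot\delta\cQ.
\label{bdry}
\end{align}

In four dimensions, the magnetic charge can also be varied. The only term of $\mathbf{k}_\xi$ that is not gauge invariant is $-\delta A\wedge(\xi\cdot\mathbf{G})$. With $d\tilde\lambda=-\xi\cdot\mathbf{G}$, it equals $\tilde\lambda\,\delta F$ up to a locally exact form, and this replacement preserves \eqref{dk}. For $\xi_i$, it gives the magnetic work term. For $\varphi$, we choose each of $\lambda_\varphi$ and $\tilde\lambda_\varphi$ to take opposite values at the two poles. Integration by parts then gives $\int(\tilde\lambda_\varphi\delta F-\lambda_\varphi\delta\mathbf{G})=-\delta\int\lambda_\varphi\mathbf{G}$. Hence, \eqref{bdry} holds with $P$ included in $\cQ$.

The temperatures and potential differences in \eqref{thermo} all vanish as $r_b\to r_c$. We therefore divide them by the Killing volume between the horizons,
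\begin{align}
V=\int_\Sigma\xi\cdot\mathrm{vol},\qquad \tau_i=\frac{T_i}{V},\qquad
\vec\nu=\frac{\vec\mu_b-\vec\mu_c}{V},\qquad
\avL=\frac1V\int_\Sigma\xi\cdot\partial_\epsilon\mathbf{L}.
\label{ratios}
\end{align}
The last three quantities do not depend on the gauge, the rotating frame, or the normalization of $\xi$. Integrating \eqref{dk} over $\Sigma$, we obtain
\begin{align}
\tau_b\,dS_b+\tau_c\,dS_c+\vec\nu\cdot d\cQ=\avL\,d\epsilon.
\label{master}
\end{align}

\subsection{Cold, Nariai, and Ultracold Limits}

The extremal limits form the boundary of the space of solutions. The cold boundary has $\tau_b=0<\tau_c$. The Nariai boundary has $S_b=S_c\equiv S_N$ and $\tau_b=\tau_c\equiv\tau_N>0$. They meet at the ultracold corner, where $\tau_b=\tau_c=0$. We call a family \emph{regular} if it can be parametrized so that $S_i$, $\cQ$, and $\epsilon$ are $C^1$, and $\tau_i$, $\vec\nu$, and $\avL$ are continuous, up to this boundary. For a regular family, \eqref{master} holds on the boundary by continuity. Each partial derivative below is taken where $\epsilon$ and the fixed variables are coordinates.

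On the cold boundary at fixed $\cQ$, \eqref{master} gives $\tau_c\,dS_c=\avL\,d\epsilon$. In the interior at fixed $S_c$ and $\cQ$, it gives $\tau_b\,dS_b=\avL\,d\epsilon$. Comparing the two, we find
\begin{align}
\boxed{\left(\frac{\partial S_c^E}{\partial\epsilon}\right)_{\cQ}
=\lim_{\rm cold}\frac{T_b}{T_c}\left(\frac{\partial S_b}{\partial\epsilon}\right)_{S_c,\cQ}
=\frac{\avL}{\tau_c}.}
\label{cold}
\end{align}
Here, $-T_c\,dS_c$ plays the role of $dM$, as in \cite{GH}. The counterpart of the WGC inequality $\partial_\epsilon M_E\le0$ is thus $\partial_\epsilon S_c^E\ge0$.

On the Nariai boundary, \eqref{master} becomes
\begin{align}
2\tau_N\,dS_N+\vec\nu\cdot d\cQ=\avL\,d\epsilon.
\label{masterN}
\end{align}
In the interior, let $M$ be any function that completes $(\cQ,\epsilon)$ to a coordinate system. Then, $T_b\partial_\epsilon S_b+T_c\partial_\epsilon S_c=V\avL$ at fixed $M$ and $\cQ$, whichever $M$ is chosen. Dividing by $T_b+T_c$, we obtain
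\begin{align}
\boxed{\left(\frac{\partial S_N}{\partial\epsilon}\right)_{\cQ}
=\lim_{\rm Nariai}\frac{T_b\,(\partial_\epsilon S_b)_{M,\cQ}+T_c\,(\partial_\epsilon S_c)_{M,\cQ}}{T_b+T_c}
=\frac{\avL}{2\tau_N}.}
\label{nariai}
\end{align}
Equation \eqref{GP} implies only that the numerator in \eqref{nariai} tends to zero. Equation \eqref{nariai} gives the rate at which it does so. The equality of its first and last members is the dS version of the familiar variation of the entropy function \cite{Sen,AGJST,ChoNam}.

Finally, both entropy terms in \eqref{master} vanish at the ultracold corner. For any curve $\cQ_U(\epsilon)$ of ultracold solutions, it follows that
\begin{align}
\boxed{\vec\nu\cdot\frac{d\cQ_U}{d\epsilon}
=\lim_{\cQ\to\cQ_U}2\tau_N\left(\frac{\partial S_N}{\partial\epsilon}\right)_{\cQ}
=\lim_{\cQ\to\cQ_U}\tau_c\left(\frac{\partial S_c^E}{\partial\epsilon}\right)_{\cQ}
=\avL.}
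\label{ultra}
\end{align}
At fixed $\epsilon$, the same argument gives $\vec\nu\cdot d\cQ_U=0$. Hence, $\vec\nu$ is normal to the ultracold surface in charge space, and \eqref{ultra} is the normal displacement of that surface.

Thus, \emph{for any regular family and at any value of $\epsilon$, the shifts of all three extremal limits are given by the average of $\partial_\epsilon L$ between the horizons.} In particular, all three are nonnegative if $\partial_\epsilon L\ge0$. An example is the matter Lagrangian $\epsilon^{-1}\mathcal{N}(\epsilon\vec I)$, where $\vec I$ denotes the two invariants of $F$ in four dimensions and $\mathcal{N}$ is convex with $\mathcal{N}(0)=0$. Its derivative is $\epsilon^{-2}(\vec v\cdot\nabla\mathcal{N}-\mathcal{N})\ge0$ at $\vec v=\epsilon\vec I$. This covers Born--Infeld theory at finite coupling, along any regular family of rotating solutions. Convexity was used in a related way for static black holes in \cite{AMNY}.

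\section{Universal Relation on RNdS Black Hole}

In this section and the next, we work in four dimensions with
\begin{align}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R-2\Lambda-F_{\mu\nu}F^{\mu\nu}+\sum_{j\ge1}\epsilon^jL_j\Big).
\label{action}
\end{align}
Each $L_j$ is an arbitrary scalar polynomial in the curvature, $F$, and their covariant derivatives that is even in $F$. Parity may be violated. The phrase ``to all orders'' refers to formal power series in $\epsilon$. A truncated series solves the field equations to the corresponding order, so Section 3 applies order by order.

\subsection{Corrected RNdS Black Hole}

We first show that the static family is regular. Consider
\begin{align}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\Gamma\,d\Omega_2^2,\qquad
F=E\,dr\wedge dt+\Gamma B\sin\theta\,d\theta\wedge d\phi,
\end{align}
where all functions depend on $r$, and let $Z=\Gamma(E+iB)$. We denote the gravitational equations by $\cE_{\mu\nu}=0$. The map $(t,\phi)\to(-t,-\phi)$ preserves the metric and orientation and reverses $F$. Since the action is even in $F$, both $\cE_{tr}$ and the radial Maxwell equation vanish identically. The combination $(\cE^r{}_r-\cE^t{}_t)/f$, the remaining equations for $F$, and the trace of $\cE$ give
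\begin{align}
2\Gamma\Gamma''-\Gamma'^2=\epsilon s_1,\qquad Z'=\epsilon s_2,\qquad (\Gamma f)''-2+4\Lambda\Gamma=\epsilon s_3,
\label{odeS}
\end{align}
where the $s_n$ come from the corrections. The last equation, $\cE^r{}_r=0$, is
\begin{align}
\frac{f'\Gamma'}{2\Gamma}+\frac{f\Gamma'^2}{4\Gamma^2}-\frac1\Gamma+\Lambda+\frac{|Z|^2}{\Gamma^2}=\epsilon s_4.
\label{conS}
\end{align}
When \eqref{odeS} holds, the Bianchi identity reduces to $(\Gamma^2\cE^r{}_r)'=0$. It is therefore enough to impose \eqref{conS} at one radius.

The sources contain no inverse powers of $f$. Indeed, with $dv=dt+dr/f$, the metric is $-f\,dv^2+2\,dv\,dr+\Gamma\,d\Omega_2^2$, whose inverse is polynomial in $f$. In these coordinates, $(\cE^r{}_r-\cE^t{}_t)/f$ is the component $\cE_{rr}$, and the other equations are unchanged. At each order, the $s_n$ are thus polynomials in $\Gamma^{-1}$ and in $\Gamma,f,E,B$ and their derivatives.

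We give $\Gamma$, $\Gamma'$, $Z$, and $f$ their RNdS values at $r=l$ and solve \eqref{conS} there for $f'$. At each order, \eqref{odeS} is a linear inhomogeneous system with no singular point on $r>0$. Its solution is analytic in $r>0$ and in $(m,q_e,q_m)$, regardless of where the horizons lie.

Next, we locate the horizons by $f(r_b)=0$ and $[f(r_c)-f(r_b)]/(r_c-r_b)=0$. At $\epsilon=0$, these equations fix $m$ and require
\begin{align}
\frac{q^2}{r_br_c}+\frac{r_b^2+r_br_c+r_c^2}{l^2}=1.
\end{align}
The gradient of the left-hand side in $(r_b,r_c,q_e,q_m)$ never vanishes. By the implicit function theorem, the corrected equations can be solved to all orders with analytic coefficients, including at $r_b=r_c$. We may then write
\begin{align}
f=(r-r_b)(r_c-r)\,g(r),\qquad T_i=\frac{r_c-r_b}{4\pi}\,g(r_i),\qquad V=4\pi\int_{r_b}^{r_c}\Gamma\,dr,
\end{align}
with $g$ analytic. The quantities $\vec\mu_b-\vec\mu_c$ and $V\avL$ are also integrals of analytic functions over $[r_b,r_c]$. Consequently, the factor $r_c-r_b$ cancels in every ratio in \eqref{ratios}. The entropies and charges are local expressions at the horizons and are analytic as well.

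It remains to check that the boundaries persist. At $\epsilon=0$, $g(r_b)$ is a positive multiple of $r_b-r_-$. The relation $l^2=r_-^2+r_b^2+r_c^2+r_-r_b+r_-r_c+r_br_c$ makes $r_-$ a decreasing function of $r_b$ and $r_c$. Thus, $(r_b-r_-,\,r_c-r_b,\,\chi)$ are coordinates for $q\neq0$, and the conditions $g(r_b)=0$ and $r_b=r_c$ can be solved to all orders, separately or together. For $q=0$, only $r_b=r_c$ occurs. We conclude that \emph{the static family is regular, and \eqref{cold}, \eqref{nariai}, and \eqref{ultra} hold for it to all orders in every theory \eqref{action}.}

\subsection{Four-Derivative Corrections on RNdS Black Hole}

Let $C_{\mu\nu\rho\sigma}$ be the Weyl tensor and $\mathcal{F}=F+i\,{*F}$. Up to field redefinitions, total derivatives, and shifts of the two-derivative couplings, the general four-derivative correction is
\begin{align}
L_1=c_0|X|^2+\re(c_1X^2)+\re(c_2Y),\qquad
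X=F^{\mu\nu}\mathcal{F}_{\mu\nu},\quad Y=C^{\mu\nu\rho\sigma}F_{\mu\nu}\mathcal{F}_{\rho\sigma}.
\label{L4}
\end{align}
Here, $c_0$ is real, and the imaginary parts of $c_1$ and $c_2$ violate parity. These terms are at least cubic in the deviation from dS spacetime, so they change neither the vacuum entropy nor the vacuum gauge coupling. We choose the orientation so that, on the KNdS solution,
\begin{align}
X=-2(E+iB)^2,\qquad Y=-4\Psi_2X.
\label{XY}
\end{align}
We also define
\begin{align}
b_1=\re(c_1e^{4i\chi}),\qquad b_2=\re(c_2e^{2i\chi}),\qquad
w(r)=\frac1{16\pi}\int d\theta\,d\phi\,\sqrt{-g}\,L_1,
\label{wdef}
\end{align}
so that $V\avL=\int_{r_b}^{r_c}w\,dr$ at $\epsilon=0$. All explicit shifts below are evaluated at $\epsilon=0$.

For $a=0$, \eqref{scalars} gives
\begin{align}
w=\frac{(c_0+b_1)q^4+2b_2q^2(q^2-mr)}{r^6}.
\label{wS}
\end{align}
At the Nariai limit, $mr-q^2=r^4/l^2$, and \eqref{masterN} becomes $k\,dS_N/2\pi+q\,dq=r^2w\,d\epsilon$. Therefore,
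\begin{align}
\frac{\partial S_N}{\partial\epsilon}&=\frac{2\pi(l^2-3r^2)}{l^2(6r^2-l^2)}\left[(l^2-3r^2)(c_0+b_1)-2r^2b_2\right],
\qquad \frac{l^2}6<r^2\le\frac{l^2}3,
\label{SNS}\\
\frac{d\ln q_U}{d\epsilon}&=\frac{3(c_0+b_1)-2b_2}{l^2}.
\label{qU}
\end{align}
For parity-even couplings, static first-order shifts can also be extracted from the solutions of \cite{WMP}. Our aim is to determine their signs along the entire boundary.

At the cold limit, $\Delta=-(r-r_b)^2(r-r_c)(r+2r_b+r_c)/l^2$. With $u=r_b/r_c$, this implies $mr_b/q^2=(1+u)^2/(1+2u)$. Integrating \eqref{wS}, we obtain
\begin{align}
T_c\frac{\partial S_c^E}{\partial\epsilon}=\frac{q^4}{5}\Big(\frac1{r_b^5}-\frac1{r_c^5}\Big)\left[c_0+b_1-K(u)\,b_2\right],
\qquad K(u)=\frac{5(1+u)^2(1-u^4)}{2(1+2u)(1-u^5)}-2.
\label{SES}
\end{align}
The flat limit has $K(0)=1/2$. The ultracold limit has $K(1)=2/3$, in agreement with \eqref{qU}. Between them,
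\begin{align}
K'(u)=\frac{5u(1+u)^2\,(2+2u-7u^3-4u^4-3u^5)}{2(1+2u)^2(1+u+u^2+u^3+u^4)^2}.
\end{align}
By Descartes' rule, the quintic has exactly one positive root, $u_*\approx0.67$. Thus, $K$ rises to a single maximum and then falls, with
\begin{align}
K_*\equiv K(u_*)\approx0.7505,\qquad K_*\ge K(2/3)=\frac{2217}{2954}>\frac34.
\end{align}
The change $\chi\to\chi+\pi/2$ preserves $b_1$ and reverses $b_2$. Consequently, \emph{$\partial_\epsilon S_c^E\ge0$ holds for all cold dyonic RNdS black holes if and only if}
\begin{align}
c_0+\re(c_1e^{4i\chi})\ \ge\ K_*\left|\re(c_2e^{2i\chi})\right|\qquad\text{for all }\chi.
\label{sharp}
\end{align}

The flat-space WGC inequality \cite{KMP,HNS,CLR2} is \eqref{sharp} with $K_*$ replaced by $1/2$, and it is strictly weaker. For example, take $c_1=0$ and $c_0=3c_2/5>0$. Every static extremal dyon in flat spacetime then becomes lighter. In dS spacetime, however, \eqref{qU} shows that the maximal electric charge decreases, and \eqref{SES} is negative for electric black holes with $u$ close to one.

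\section{Universal Relation on KNdS Black Hole}

\subsection{Corrected Nariai and Ultracold Geometries}

We now construct the rotating Nariai and ultracold solutions of \eqref{action}. We use the standard near-horizon form \cite{KL,CD}, keeping the curvature $k$ of the two-dimensional factor as a parameter:
\begin{align}
\begin{split}
ds^2&=\Gamma\Big(-(1-kx^2)\,dt^2+\frac{dx^2}{1-kx^2}\Big)+\frac{dy^2}{f}+f\eta^2,\qquad \eta=d\sigma+\omega x\,dt,\\
F&=\Gamma E\,dx\wedge dt+B\,dy\wedge\eta.
\end{split}
\label{NH}
\end{align}
The functions $\Gamma,f,E,B$ depend on $y$, and $\omega$ is a constant. The isometries of the $(t,x)$ factor lift to symmetries of \eqref{NH}. Together with $(t,\sigma)\to(-t,-\sigma)$, they imply that $\cE^\mu{}_\nu=\mathrm{diag}(\cE_0,\cE_0,\cE_2,\cE_3)$ in the orthonormal frame of \eqref{NH}, and that the Maxwell equation has one component. With $Z=\Gamma(E+iB)$, the analogues of \eqref{odeS} and \eqref{conS} are
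\begin{gather}
2\Gamma\Gamma''-\Gamma'^2-\omega^2=\epsilon s_1,\qquad Z'+\frac{i\omega}{\Gamma}Z=\epsilon s_2,\qquad
(\Gamma f)''-2k+4\Lambda\Gamma=\epsilon s_3,
\label{odeR}\\
\frac{f'\Gamma'}{2\Gamma}+\frac{f(\Gamma'^2-\omega^2)}{4\Gamma^2}-\frac k\Gamma+\Lambda-\frac{|Z|^2}{\Gamma^2}=\epsilon s_4.
\label{conR}
\end{gather}
Equations \eqref{odeR} set $\cE_2=\cE_3=-\cE_0$. The Bianchi identity then gives $(\Gamma^2\cE_2)'=0$, so we need to impose \eqref{conR} only at $y=0$.

The sources are again polynomial in $f$. To see this, substitute $d\sigma=dv+i\,dy/f$ and write $\hat\eta=dv+\omega x\,dt$. The last two terms of the metric become $f\hat\eta^2+2i\hat\eta\,dy$, whose inverse is polynomial in $f$, and $F$ keeps its form. The combination $(\cE_2-\cE_3)/f$, which gives the first equation of \eqref{odeR}, becomes the component $\cE_{yy}$. The complex substitution is used only to establish this algebraic property.

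We set $\omega=-2r$, with $r>0$, and impose the initial data
\begin{align}
\Gamma=r^2,\qquad \Gamma'=0,\qquad Z=q_e+iq_m,\qquad \Gamma f=a^2,\qquad (\Gamma f)'=2n
\end{align}
at $y=0$. At zeroth order, \eqref{odeR} gives
\begin{align}
\Gamma=r^2+y^2,\qquad Z=(q_e+iq_m)\frac{r+iy}{r-iy},\qquad
\Gamma f=a^2+2ny+\Big(k-\frac{6r^2}{l^2}\Big)y^2-\frac{y^4}{l^2}.
\end{align}
Since $r^2+y^2>0$, the linear equations at higher orders have no real singular point. Every coefficient is therefore analytic in $y\in\mathbb{R}$ and in $(r,a,q_e,q_m,n,k)$.

A solution with a smooth spherical horizon must satisfy \eqref{conR} at $y=0$ and have two poles $y_\pm$ with
\begin{align}
f(y_+)=f(y_-)=0,\qquad f'(y_+)+f'(y_-)=0.
\label{poles}
\end{align}
Both conical singularities are then removed by giving $\sigma$ the period $\Pi=4\pi/|f'(y_\pm)|$. We regard these as four equations for $(k,y_+,y_-,n)$. Let $(r,a,q_e,q_m)$ satisfy the first equation of \eqref{double} with $a>0$; the opposite sense of rotation follows by a reflection, which preserves the class \eqref{action}. At $\epsilon=0$, the four equations are solved by $k$ as in \eqref{double}, $y_\pm=\pm a$, and $n=0$. This is the near-horizon limit of KNdS, with $\Gamma f=(a^2-y^2)(1+y^2/l^2)$.

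The Jacobian at this solution is nonsingular. Equation \eqref{conR} at $y=0$ reads $kr^2=3r^4/l^2-a^2-q^2$, which fixes $k$ independently of $n$ and $y_\pm$. At the poles,
\begin{align}
f'(\pm a)=\mp\frac{2a\Xi}{\varrho^2},\qquad
f''(\pm a)=\frac{8a^2\Xi}{\varrho^4}-\frac{2+10a^2/l^2}{\varrho^2}.
\end{align}
The zeros are simple, and $\partial_nf=2y/\Gamma$ gives $\partial_ny_\pm=1/\Xi$. For the last equation, we obtain
\begin{align}
\frac{d}{dn}\left[f'(y_+)+f'(y_-)\right]
=\frac{2f''(a)}{\Xi}+\frac{4(r^2-a^2)}{\varrho^4}
=\frac{8a^2(l^2-a^2-2r^2)}{l^2\,\Xi\,\varrho^4}.
\label{jac}
\end{align}
This is positive because \eqref{double} implies $l^2-a^2>3r^2$. In particular, it does not vanish at $k=0$. The implicit function theorem now determines $(k,y_\pm,n)$ to all orders, with coefficients analytic in the remaining parameters.

For $k>0$, the solution has bifurcate horizons at $x=\pm x_0$, where $x_0=k^{-1/2}$. Their entropies are equal, and
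\begin{align}
T_b=T_c=\frac{kx_0}{2\pi},\qquad V=2x_0\Pi\int_{y_-}^{y_+}\Gamma\,dy,\qquad
\tau_N=\frac{k}{4\pi\Pi\int\Gamma\,dy}.
\end{align}
Section 3.1 therefore applies directly and yields \eqref{masterN}. The horizon generators are $\partial_t\mp\omega x_0\partial_\sigma$, and the functions $\lambda$ and $\tilde\lambda$ for $\partial_t$ are linear in $x$; for instance, $\lambda=x\Gamma E$. Hence, $\vec\mu_b-\vec\mu_c$ is proportional to $x_0$, and $x_0$ cancels in $\vec\nu$ and $\avL$. The entropy and charges are integrals over $y$ of analytic local expressions. Every term of \eqref{masterN} is thus analytic through $k=0$, and the identity extends to $k\le0$.

For $k>0$, the charges are coordinates on this family. Indeed, at $\epsilon=0$, $d\cQ=0$ implies $dS_N=0$, and $(S_N,\cQ)$ determine the parameters through \eqref{thermo} and \eqref{Smarr}. At $k=0$, the vector $\partial_r$ is tangent to the surface \eqref{double}, and $\partial_rk=12r/l^2\ne0$. The condition $k=0$ can therefore also be solved to all orders.

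The case $a=0$ was treated in Section 4.1. We conclude that \emph{every Nariai or ultracold limit of a dyonic KNdS black hole extends to a smooth solution of the same type, to all orders in every theory \eqref{action}. These solutions satisfy $2\tau_N\partial_\epsilon S_N=\avL$ and $\vec\nu\cdot d\cQ_U/d\epsilon=\avL$, respectively.}

\subsection{Testing Universal Relation on KNdS Black Hole}

For KNdS black holes, $\sqrt{-g}=|z|^2\sin\theta/\Xi$ and $V=\frac{4\pi}{3\Xi}(r_c\varrho_c^2-r_b\varrho_b^2)$. Taking $r_b,r_c\to r$ in \eqref{thermo}, we find that \eqref{masterN} at $\epsilon=0$ becomes
\begin{align}
\frac{k}{2\pi\varrho^2}\,dS_N+\frac{q(r^2-a^2)}{\varrho^4}\,d\hat Q+\frac{2ar\Xi}{\varrho^4}\,dJ=w\,d\epsilon,
\qquad w=\frac1{8a\Xi}\int_{-a}^a|z|^2L_1\,dy,
\label{first}
\end{align}
where $z=r-iy$.

We test \eqref{first} with the perturbation of \cite{KG1}, $L_1=-2\Lambda$. Then, $w=-(3r^2+a^2)/(2l^2\Xi)$, and
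\begin{align}
\frac{\partial\ln S_N}{\partial\epsilon}=-\frac{3r^2+a^2}{6r^2+a^2-l^2}.
\label{test}
\end{align}
For an independent calculation, we replace $l^{-2}$ by $h=(1+\epsilon)/l^2$ in \eqref{Smarr}. The condition $\partial_sM=0$ reads $(1-2h\hat Q^2)s^2-4hs^3+3h^2s^4=4J^2+\hat Q^4$. Differentiating it and using \eqref{double}, we get
\begin{align}
\frac{\partial\ln s}{\partial\epsilon}=\frac{h\hat Q^2+2hs-3h^2s^2}{1-2h\hat Q^2-6hs+6h^2s^2}
=\frac{(3r^2+a^2)(l^2-a^2-2r^2)}{(l^2-a^2-6r^2)(l^2-a^2-2r^2)},
\end{align}
which agrees with \eqref{test}. At the ultracold limit, dimensional analysis gives $\hat Q_U\propto(1+\epsilon)^{-1/2}$ and $J_U\propto(1+\epsilon)^{-1}$. With \eqref{UC}, the left-hand side of \eqref{first} per unit $\epsilon$ is
\begin{align}
-\frac{(r^2-a^2)(3r^4-6a^2r^2-a^4)+16a^2r^4}{2l^2\,\Xi\,\varrho^4}=-\frac{3r^2+a^2}{2l^2\,\Xi}=w,
\end{align}
as required.

\subsection{Four-Derivative Corrections on KNdS Black Hole}

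Finally, we evaluate the correction \eqref{L4}. From \eqref{scalars} and \eqref{XY},
\begin{align}
|z|^2L_1=\frac{4c_0q^4}{|z|^6}+4q^4\re\frac{c_1e^{4i\chi}\bar z}{z^7}+8q^2\re\frac{c_2e^{2i\chi}(q^2-m\bar z)}{z^6}.
\end{align}
Let $\psi=\arctan(a/r)$. Using $\bar z=2r-z$, we have
\begin{align}
\int_{-a}^a\frac{dy}{z^j}=\frac{2\sin(j-1)\psi}{(j-1)\varrho^{j-1}},\qquad
\int_{-a}^a\frac{\bar z\,dy}{z^j}=\frac{2\left[(j-2)\sin j\psi-\sin(j-2)\psi\right]}{(j-1)(j-2)\varrho^{j-2}}.
\end{align}
These integrals are real, so $c_1$ and $c_2$ enter only through $b_1$ and $b_2$. We obtain
\begin{align}
\begin{split}
w=\frac{q^2}{a\Xi}\bigg[&c_0q^2\,\frac{12\psi+8\sin2\psi+\sin4\psi}{32r^5}+b_1q^2\,\frac{5\sin7\psi-\sin5\psi}{30\varrho^5}\\
&+b_2\,\frac{4q^2\sin5\psi-m\varrho\,(4\sin6\psi-\sin4\psi)}{10\varrho^5}\bigg].
\end{split}
\label{wK}
\end{align}
At fixed $m$, $a$, and $q$, this equals $-\partial_rW$, where
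\begin{align}
\begin{split}
W=\frac{q^2}{a\Xi}\bigg[&\frac{c_0q^2}{32}\Big(\frac{3r^4+2a^2r^2+3a^4}{a^3r^3\varrho^2}-\frac{3(r^4-a^4)\psi}{a^4r^4}\Big)\\
&+\frac{b_1q^2\sin6\psi}{30\varrho^4}+b_2\,\frac{q^2\sin4\psi-m\varrho\sin5\psi}{10\varrho^4}\bigg].
\end{split}
\end{align}
The corresponding integral in flat spacetime was studied in \cite{CLR2}. Substituting into \eqref{first} and \eqref{cold}, we find the three shifts,
\begin{gather}
\frac{\partial S_N}{\partial\epsilon}=\frac{2\pi l^2\varrho^2\,w}{6r^2+a^2-l^2},\qquad
q(r^2-a^2)\frac{d\hat Q_U}{d\epsilon}+2ar\Xi\,\frac{dJ_U}{d\epsilon}=\varrho^4w,
\label{shiftNU}\\
\frac{\partial S_c^E}{\partial\epsilon}=\frac{2\pi l^2\varrho_c^2\left[W(r_b)-W(r_c)\right]}{(r_c-r_b)^2(r_b+r_c)}.
\label{shiftE}
\end{gather}
Equations \eqref{shiftNU} hold for the solutions constructed in Section 5.1. For $a\ne0$, \eqref{shiftE} assumes that the corrected black holes form a regular family. Since $a^2<r^2$ in \eqref{UC}, a positive $w$ moves the ultracold surface toward larger charges.

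We now determine when these shifts are nonnegative. If $c_2=0$ and $c_0\ge|c_1|$, then $L_1\ge0$ pointwise, and all three are nonnegative. For the converse, we treat each limit separately.

For the Nariai limit, we let $r^2\to l^2/3$ from below in \eqref{SNS}. This requires $b_2\le0$ for every $\chi$, so $c_2=0$. Equation \eqref{SNS} then requires $c_0+b_1\ge0$ for every $\chi$, which is $c_0\ge|c_1|$.

For the ultracold limit, we let $q\to0$ along \eqref{UC} at fixed $\chi$. Then,
\begin{align}
\frac{w}{q^2}\to-\frac{b_2\,m\,(4\sin6\psi-\sin4\psi)}{10\,a\,\Xi\,\varrho^4},\qquad \tan^2\psi=2\sqrt3-3.
\end{align}
Because $\pi/6<\psi<\pi/4$, we have $\sin6\psi<0<\sin4\psi$, and the limit is a positive multiple of $b_2$. Nonnegativity for every $\chi$ again forces $c_2=0$, and \eqref{qU} gives $c_0\ge|c_1|$.

For the cold limit, $[W(r_b)-W(r_c)]/(r_c-r_b)$ tends to $w$ as the ultracold surface is approached. Nonnegativity of \eqref{shiftE} therefore implies that of the ultracold shift.

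Consequently, \emph{each of the three shifts in \eqref{shiftNU} and \eqref{shiftE} is nonnegative on its entire dyonic KNdS family if and only if}
\begin{align}
c_2=0,\qquad c_0\ge|c_1|.
\label{cone}
\end{align}
Any nonzero coupling of $F$ to the Weyl tensor moves part of the ultracold surface inward, however large the quartic couplings are. This statement concerns the four-derivative order. At very small $q$, purely gravitational terms with six derivatives can compete, and their contribution is also given by \eqref{first}.

\section{Summary}

The Goon--Penco relation connects the shift of an extremal mass to a shift of entropy, and Ko and Gwak showed that it holds at the Nariai limit when the cosmological constant is rescaled. In dS spacetime, its value depends on the definition of mass. We derived the relations \eqref{cold}, \eqref{nariai}, and \eqref{ultra}, which are free of this dependence. They apply to general corrections at finite coupling and include the ultracold limit.

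For the theories \eqref{action}, we proved that the static family has the required regularity to all orders. We also constructed the rotating dyonic Nariai and ultracold geometries to all orders. The construction rests on the positivity of \eqref{jac}, which persists where the three horizons meet. We have not proved that these series converge, nor that corrected rotating black holes exist away from the near-horizon limit. The rotating cold shift, and the limits taken from nonextremal rotating black holes, are therefore conditional on regularity.

For the general four-derivative action, we obtained the three shifts in closed form. Their positivity is equivalent to \eqref{sharp} for static cold black holes and to \eqref{cone} for the full KNdS family. Both conditions are stronger than the WGC inequality for static black holes in flat spacetime. Thus, neither that inequality nor the validity of the Goon--Penco relation guarantees the corresponding inequality in dS spacetime.

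\end{document}
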